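\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\DeclareMathOperator{\La}{La}

\title{$t$-intersecting butterfly-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
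Gerbner, Methuku and Tompkins determined the largest intersecting butterfly-free families of subsets of $[n]$ for $n\ge17$. We prove their bound for every $n$, and their description of the extremal families for $n\ge7$; this description fails for $n=6$. We then extend the theorem to $t$-intersecting families. The maximum size equals that of a $t$-intersecting $2$-Sperner family whenever $n+t$ is even, and also when $n+t$ is odd and either $t\le\varepsilon n$ or $t\ge n/2+1$. Here $\varepsilon>0$ is an absolute constant. Finally, for $n+t$ even and every $k\ge2$, we show that the sharp bound for $t$-intersecting $k$-Sperner families remains true if we only forbid two sets lying below a common $k$-chain.
\end{abstract}

\section{Introduction}

Let $[n]=\{1,\dots,n\}$, let $2^{[n]}$ be its power set, and let $\binom{[n]}{j}$ be the $j^{th}$ \emph{level}. We abbreviate $\binom nj$ to $C_j$, with $C_j=0$ for $j<0$. A family $\F\subseteq2^{[n]}$ \emph{contains} a poset $P$ if there is an injection $f:P\to\F$ such that $x<y$ implies $f(x)\subset f(y)$. Otherwise $\F$ is \emph{$P$-free}. A family containing no $(k+1)$-element chain $P_{k+1}$ is \emph{$k$-Sperner}. The \emph{butterfly} $B$ is the poset with relations $w,x<y,z$.

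\begin{theorem}[De Bonis, Katona, Swanepoel \cite{DKS}]
For $n\ge3$, the maximum size of a $B$-free family in $2^{[n]}$ is the sum of the two largest of $C_0,\dots,C_n$.
\end{theorem}

Let $Y_k$ be the poset $x_1<\dots<x_k<y,z$, and let $Y_k'$ be its dual. Both $Y_2$ and $Y_2'$ contain $B$, so a $B$-free family contains neither of them. Methuku and Tompkins \cite{MT} generalized the theorem above to families containing neither $Y_k$ nor $Y_k'$.

A family is \emph{$t$-intersecting} if $\abs{F\cap F'}\ge t$ for all members $F,F'$, and \emph{intersecting} if this holds with $t=1$. For $1\le t\le n$, let $\La_t(n,P)$ be the maximum size of a $t$-intersecting $P$-free family in $2^{[n]}$. For odd $n$ let $\h_n=\binom{[n]}{(n+1)/2}\cup\binom{[n]}{(n+3)/2}$, and for even $n$ let
\[
\h_n=\Big\{F\in\binom{[n]}{n/2}:1\in F\Big\}\cup\binom{[n]}{n/2+1}\cup\Big\{F\in\binom{[n]}{n/2+2}:1\notin F\Big\}.
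\]
The next result is the case $k=2$ of a theorem on intersecting $k$-Sperner families (see also \cite{G,GMT}).

\begin{theorem}[Frankl \cite{F90}]\label{frankl}
For $n\ge5$ we have $\La_1(n,P_3)=\abs{\h_n}$, and $\h_n$ is the only extremal family up to a permutation of $[n]$.
\end{theorem}

Our starting point is its analogue for the butterfly.

\begin{theorem}[Gerbner, Methuku, Tompkins \cite{GMT}]\label{gmt}
For $n\ge17$ we have $\La_1(n,B)=\abs{\h_n}$, and $\h_n$ is the only extremal family up to a permutation of $[n]$.
\end{theorem}

For general $t$, the largest $t$-intersecting antichains were found by Milner \cite{M}. Frankl \cite{F21} conjectured the answer for $k$-Sperner families. Balogh, Linz and Patk\'os \cite{BLP} proved it when $n+t$ is even and $n$ is large in terms of $t$ and $k$, and Li and Wu recently proved it in general. Write $\partial\G$ for the shadow of a uniform family $\G$ and $\partial^k\G$ for its $k$-fold shadow.

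\begin{theorem}[Li, Wu \cite{LW}]\label{lw}
Let $r=\floor{\frac{n-t}2}$ and $2\le k\le r$. If $n+t$ is even, then $\La_t(n,P_{k+1})=\sum_{j=r-k+1}^rC_j$. If $n+t$ is odd, then $\La_t(n,P_{k+1})$ exceeds this sum by the maximum of $\abs\G-\abs{\partial^k\G}$ over intersecting $\G\subseteq\binom{[n]}{r+1}$.
\end{theorem}

The best choice of $\G$ depends on the parameters in a delicate way; see Yang and Zhang \cite{YZ}. With $r=\floor{\frac{n-t}2}$, define
\begin{align*}
g(n,q)&=\max\Big\{\abs\G-\abs{\partial^2\G}:\G\subseteq\binom{[n]}q\text{ is intersecting}\Big\},\\
\Sigma_t(n)&=\begin{cases}C_r+C_{r-1},&\text{if $n+t$ is even,}\\ C_r+C_{r-1}+g(n,r+1),&\text{if $n+t$ is odd.}\end{cases}
\end{align*}
Thus $\Sigma_t(n)$ is the bound of Theorem \ref{lw} for $k=2$.

We first remove the restriction on $n$ in Theorem \ref{gmt}.

\begin{theorem}\label{one}
For every $n\ge1$ we have $\La_1(n,B)=\abs{\h_n}$. For $n\ge7$, the family $\h_n$ is the only extremal family up to a permutation of $[n]$. For $n=6$ it is not.
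\end{theorem}

Our main result extends the bound to $t$-intersecting families.

\begin{theorem}\label{main}
There is an absolute constant $\varepsilon>0$ such that
\[
\La_t(n,B)=\Sigma_t(n)
\]
in each of the following cases, where $r=\floor{\frac{n-t}2}$.
\begin{itemize}
\item[(i)] $n+t$ is even. Unless $(n,t)=(3,1)$, the only extremal family is $\binom{[n]}{n-r}\cup\binom{[n]}{n-r+1}$.
\item[(ii)] $n+t$ is odd and $t\le\varepsilon n$. Here every extremal family is $2$-Sperner.
\item[(iii)] $n+t$ is odd and $t\ge\frac n2+1$. Here $\Sigma_t(n)=\binom nr+\binom{n-1}r$, and for $r\ge1$ some extremal families are not $2$-Sperner.
\end{itemize}
\end{theorem}

\begin{note}
The upper bounds in Theorems \ref{one} and \ref{main} are proved for all families containing neither $Y_2$ nor $Y_2'$. We expect that $\La_t(n,B)=\Sigma_t(n)$ for all $n$ and $t$. We have not proved this when $n+t$ is odd, $t\ge2$ and $\varepsilon n<t<\frac n2+1$.
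\end{note}

When $n+t$ is even, it is enough to forbid one of the two posets, and this works for every height. The following result strengthens both the bound in Theorem \ref{main}(i) and the even case of Theorem \ref{lw}.

\begin{theorem}\label{single}
Let $k\ge2$ and $1\le t\le n$, and suppose that $n+t$ is even. Then
\[
\La_t(n,Y_k')=\sum_{i=0}^{k-1}\binom n{\frac{n+t}2+i}.
\]
\end{theorem}

\begin{note}
One cannot replace $Y_k'$ by $Y_k$ here, since $k$ consecutive levels together with one set on the next level form a $Y_k$-free family. The dual example shows that, without the intersection condition, $k$ middle levels are not extremal for $Y_k'$ either.
\end{note}

In Section \ref{sec:three} we reduce the butterfly problem to three consecutive levels and prove Theorem \ref{main}(i). Section \ref{sec:one} contains the proof of Theorem \ref{one}. Parts (ii) and (iii) of Theorem \ref{main} are proved in Sections \ref{sec:small} and \ref{sec:large}, and Theorem \ref{single} in Section \ref{sec:single}. The proofs do not use Theorems \ref{gmt} and \ref{lw}.

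\section{Three-level method}\label{sec:three}

From now on we pass to complements. Put $s=n-t$, $r=\floor{s/2}$ and $q=r+1$. A $t$-intersecting family becomes an \emph{$s$-union} family, meaning that $\abs{F\cup F'}\le s$ for all members $F,F'$. The posets $Y_k$ and $Y_k'$ are interchanged.

We write $X+x$ and $X-x$ for adding and deleting an element, and call these sets the \emph{cofaces} and \emph{faces} of $X$. The \emph{degree} $\deg_\h X$ is the number of cofaces of $X$ in $\h$. The \emph{density} of a uniform family is its size divided by the size of its level. Given a nonempty $s$-union family $\F$, let $\D$ be the family of all subsets of its members. It is again $s$-union. Let $\D_j$ be its $j^{th}$ level, and let $\Z_j=\binom{[n]}j\setminus\D$.

The lower bound $\La_t(n,B)\ge\Sigma_t(n)$ holds for all $n$ and $t$. For even $s$, take levels $r-1$ and $r$. For odd $s$, take Frankl's family \cite{F21}
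\[
\G\cup\binom{[n]}r\cup\Big(\binom{[n]}{r-1}\setminus\partial^2\G\Big),
\]
where $\G\subseteq\binom{[n]}q$ is intersecting. In both families there is no $3$-chain and comparable members differ by one element, so both are $B$-free.

\begin{lemma}[Katona \cite{K}]\label{katona}
If $1\le m<j$ and $m+j=s+1$, then $\abs{\Z_m}\ge\frac{m+t-1}m\abs{\D_j}\ge\abs{\D_j}$.
\end{lemma}

\begin{proof}
The complements of the members of $\D_j$ form a $t$-intersecting family of $u$-sets, where $u=m+t-1$. By Katona's intersecting shadow theorem, they have at least $\abs{\D_j}\binom{2u-t}m/\binom{2u-t}u=\frac um\abs{\D_j}$ distinct $m$-element subsets. All of these lie in $\Z_m$.
\end{proof}

We will \emph{tighten} families as follows. Suppose that $X\in\F$ is properly contained in exactly one member $W$, and $\abs{W\setminus X}\ge2$. Replace $W$ by a coface $W'\subset W$ of $X$. No other member contains $W'$, and every member below $W'$ was below $W$. So the size of the family is unchanged, no new subposet appears, and the family is still $s$-union. Similarly, if $X$ properly contains exactly one member $A$, and $\abs{X\setminus A}\ge2$, we may replace $A$ by a face of $X$ containing $A$. Each step decreases the sum of $\abs{F'\setminus F}$ over comparable pairs $F\subset F'$, so every sequence of steps terminates.

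\begin{definition}
Let $\G,\N,\Ss$ be subfamilies of levels $j,j-1,j-2$, respectively. For a $(j-1)$-set $X$, let $u(X)=\deg_\G X$, and let $d(X)$ be the number of faces of $X$ outside $\Ss$. We call $(\G,\N,\Ss)$ a \emph{$j$-triple} if $u(X)d(X)\le1$ for all $X\notin\N$. Its \emph{value} is $\abs\G-\abs\N-\abs\Ss$. A set $X\notin\N$ with $u(X)=d(X)=1$ is \emph{exceptional}. The triple is \emph{intersecting} if $\G$ is.
\end{definition}

For $0\le j\le n$, put $w_j=\max\{0,1-C_{j-2}/C_j\}$.

\begin{lemma}\label{lym}
For $0\le j<n$, the value of a $j$-triple is at most $w_j\abs\G$, except possibly when $j=2$ and $\G$ is a nonempty matching.
\end{lemma}

\begin{proof}
For $j\le1$ we have $w_j=1$. Let $j=2$. If $\N$ or $\Ss$ is nonempty, the value is at most $\abs\G-1\le w_2\abs\G$. Otherwise $\G$ is a matching.

For $3\le j<n$, the quantity $\frac{u(X)}{n-j+1}+\frac{d(X)}{j-1}$ is at most $1$ for $X\notin\N$ and at most $2$ for $X\in\N$. Averaging over $X$ gives
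\[
\frac{\abs\G}{C_j}\le\frac{\abs\N}{C_{j-1}}+\frac{\abs\Ss}{C_{j-2}}.
\]
By unimodality, $\min\{C_{j-1},C_{j-2}\}\ge\min\{C_j,C_{j-2}\}=(1-w_j)C_j$. Hence $\abs\N+\abs\Ss\ge(1-w_j)\abs\G$.
\end{proof}

\begin{lemma}\label{reduction}
Let $\F$ be an $s$-union family containing neither $Y_2$ nor $Y_2'$.
\begin{itemize}
\item[(a)] If $s=2r$, then $\abs\F\le C_r+C_{r-1}$. For $(n,r)\ne(3,1)$, equality holds only for the union of levels $r-1$ and $r$.
\item[(b)] If $s=2r+1$, there is an intersecting $q$-triple whose value $v$ satisfies $\abs\F\le C_r+C_{r-1}+v$. If equality holds and this triple has no exceptional set, then $\F$ is $2$-Sperner.
\end{itemize}
\end{lemma}

\begin{proof}
Call $X\in\F$ a \emph{middle} set if there is a member strictly above it and a member strictly below it. These two members are unique. By tightening at middle sets, we may assume that they are always a coface and a face of $X$. A step at $X$ leaves $X$ a middle set. So if the final family is $2$-Sperner, no step was made.

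Let $\Ss$ consist of the sets in $\D$ that contain no member of $\F$, and let $\N=\D\setminus(\F\cup\Ss)$. Denote their levels by subscripts. We claim that $(\D_j,\N_{j-1},\Ss_{j-2})$ is a $j$-triple whose exceptional sets are the middle sets of size $j-1$. Indeed, suppose that $X\notin\N$ and $u(X),d(X)\ge1$. Then $X$ lies strictly between two members of $\F$, so $X\in\F$ and $X$ is a middle set. Conversely, every middle set has $u(X)=d(X)=1$ after tightening. If $v_j$ denotes the value of this triple, then
\[
\abs\F=\abs\D-\abs\N-\abs\Ss=\sum_jv_j.
\]

Suppose first that $s\ne3$ and $\D_2$ is a nonempty matching. If $s=2$, then $\abs\F\le4\le n+1$, and the last inequality is strict unless $n=3$. If $s\ge4$, then $\abs\F\le1+\frac{3n}2<C_r+C_{r-1}$, and in (b) we take the empty triple.

In all other cases Lemma \ref{lym} applies to every $j\le s$ other than $(s+1)/2$. Also $v_0\le1$, and $v_j\le0$ for $j>s$. For $1\le m\le r$ and $j=s+1-m$ we have $w_m>w_j$, so Lemma \ref{katona} gives
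\[
v_m+v_j\le w_m\abs{\D_m}+w_j\abs{\D_j}\le w_mC_m=C_m-C_{m-2}.
\]
Equality requires that $\D_j$ is empty and $\D_m$ is a full level. Summing proves both bounds, with $v=v_q$ in (b). Note that $\D_q$ is intersecting when $s=2q-1$.

If equality holds, then $u(X)\ne1$ in all the triples just considered, so they have no exceptional sets. This proves the last assertion of (b). In (a), it shows that $\F$ is a $2$-Sperner family of sets of size at most $r$. The LYM inequality $\sum_{F\in\F}1/C_{\abs F}\le2$ then forces $\F$ to consist of levels $r-1$ and $r$.
\end{proof}

Part (a) proves Theorem \ref{main}(i). For odd $s$, the next lemma shows that the only difficulty lies in the exceptional sets. It can be deduced from the theorem of Lehman and Ron \cite{LR}, which plays the same role in \cite{LW}. We give a direct proof.

\begin{lemma}\label{noexc}
An intersecting $q$-triple without exceptional sets has value at most $g(n,q)$.
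\end{lemma}

\begin{proof}
Among such triples of maximum value, take one with $\abs\N$ minimum. Suppose that $\N\ne\emptyset$. Every nonempty $\N'\subseteq\N$ has more than $\abs{\N'}$ cofaces in $\G$, since otherwise we could delete these from $\G$ and delete $\N'$ from $\N$. By Hall's theorem, the sets $X\in\N$ have distinct cofaces $G_X\in\G$.

For each face $A\notin\Ss$ of $X$, the other set strictly between $A$ and $G_X$ also belongs to $\N$. Thus $G_X$ has at least $d(X)+1$ faces in $\N$, and so $\sum_{X\in\N}u(X)>\sum_{X\in\N}d(X)$. The dual argument, in which faces are added to $\Ss$, gives the opposite strict inequality. Hence $\N=\emptyset$, and then $\Ss\supseteq\partial^2\G$.
\end{proof}

\section{Intersecting $B$-free families}\label{sec:one}

We use a standard fact about the Johnson scheme (see \cite{GM}). The two largest squared singular values of the inclusion matrix between levels $j-1$ and $j$ are $j(n-j+1)$, for the constant vectors, and $(j-1)(n-j)$. Let $\h$ have density $h$ in one of these levels. For $X$ in the other level, let $c(X)$ count the members of $\h$ comparable with $X$. Then
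\begin{equation}\label{eig}
\sum_Xc(X)^2\le\big((j-1)(n-j)+nh\big)\abs\h.
\end{equation}

\begin{lemma}\label{half}
If $n=2q$, every intersecting $q$-triple has value at most $c_q=\binom{2q-1}q-\binom{2q-1}{q-2}$. For $q\ge4$, a triple attaining this bound has no exceptional set.
\end{lemma}

\begin{proof}
Let $v$ be the value. Since $\G$ is intersecting, $\abs\G\le C_q/2$. This settles $q=1$. For $q=2$, either $v\le\abs\G-1\le2$, or $\G$ is an intersecting matching and $v\le1$.

Let $q\ge3$, and put $\A=\binom{[n]}{q-2}\setminus\Ss$, $e=\abs\A$ and $e_0=\binom{2q-1}{q-3}$. Then
\begin{equation}\label{triv}
v=\abs\G-\abs\N-C_{q-2}+e\le c_q+e-e_0,
\end{equation}
so we may assume that $e\ge e_0$.

Let $\alpha(u)=\frac{u(2q+1-u)}{q(q+1)}$. This is at most $1$ at every integer. We have $\sum_Xu(X)=q\abs\G$, and $\sum_Xu(X)^2\le q^2\abs\G$ by \eqref{eig}. Hence $\sum_X\alpha(u(X))\ge\abs\G$. Let $\beta$ be any function on the nonnegative integers with $\beta\le1$, $\beta(0)=0$ and $\beta(1)\le1-\alpha(1)=\frac{q-1}{q+1}$. Then $\alpha(u(X))+\beta(d(X))$ is at most $1$ outside $\N$ and at most $2$ on $\N$. Summing gives
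\begin{equation}\label{beta}
v\le C_{q-1}-C_{q-2}+e-\sum_X\beta(d(X)).
\end{equation}
This is strict if $\beta(1)<\frac{q-1}{q+1}$ and there is an exceptional set.

For $q\ge5$, take $\beta(d)=\frac{d(2q-3-d)}{(q-1)(q-2)}$, so that $\beta(1)=\frac2{q-1}<\frac{q-1}{q+1}$. By \eqref{eig},
\[
\sum_X\beta(d(X))\ge\frac{e\,(q^2+2q-4-2qe/C_{q-2})}{(q-1)(q-2)}.
\]
Substituting this in \eqref{beta} bounds $v$ by a convex function of $e$. It equals $c_q$ at $e=e_0$ and $0$ at $e=C_{q-2}$. Both assertions follow.

For $q=4$ we have $c_q=14$ and $e_0=7$, and $\A$ is a graph on eight vertices. Suppose it has $p$ pairs of adjacent edges and $T$ triangles. Then $T\le p/3$, and \eqref{eig} gives $p=\sum_X\binom{d(X)}2\le2e+e^2/7$. With $\beta(1)=3/5$ and $\beta(2)=\beta(3)=1$, inequality \eqref{beta} becomes
\[
v\le28-\frac{13e}5+\frac{p+T}5\le28-\frac{31e}{15}+\frac{4e^2}{105}.
\]
The last expression is less than $14$ for $8\le e\le28$. If $e=7$, then $v\le14$ by \eqref{triv}. Equality requires $21-p\le T$, so there are at most $T$ pairs of disjoint edges. If $\A$ has a triangle, each of the other four edges is disjoint from an edge of that triangle, so $T\ge4$. A graph with seven edges and at least four triangles is $K_4$ with one more edge. But that graph has four triangles and at least six disjoint pairs. Hence $T=0$ and $\A$ is a star with seven edges. Now $d(X)\in\{0,2\}$ for all $X$, so no set is exceptional.

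For $q=3$ we have $c_q=5$ and $e_0=1$. Taking $\beta(1)=1/2$ and $\beta(2)=1$ gives $v\le9-3e/2$. Together with \eqref{triv}, this shows that $v>5$ requires $e=2$, $\abs\G=10$ and $\N=\emptyset$. In that case no member of $\G$ contains both points of $\A$, and each of these points lies in at most two members. So $\abs\G\le\binom43+4=8$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
The family $\h_n$ is intersecting and $B$-free. For odd $n$, apply Theorem \ref{main}(i). For $n=2q$, Lemmas \ref{reduction} and \ref{half} give the upper bound $C_{q-1}+C_{q-2}+c_q=\abs{\h_n}$. For $q\ge4$ they also show that extremal families are $2$-Sperner, so Theorem \ref{frankl} applies.

For $n=6$, take all $3$-subsets of $[5]$ except $\{3,4,5\}$, the sets $\{1,2,6\}$ and $\{6\}$, and all $2$-subsets of $[6]$. This family is $5$-union and has $26=\abs{\h_6}$ members. The upper sets of a butterfly would have to be $3$-sets. The intersection of two of these avoids $6$ and has at most two elements, so the family is $B$-free. It contains a $3$-chain, while $\h_6$ does not.
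\end{proof}

\section{$t$-intersecting $B$-free families for small $t$}\label{sec:small}

In this section $n=2q+t-1$ and $1\le t\le\varepsilon n$. In particular, $n\ge1/\varepsilon$ is large and $n\le3q$.

Shifting does not preserve the defining property of a triple, so we first pass to a relaxed problem. Put $\eta=1/11$, and let
\[
\varphi(d)=1-\max\{0,1-d/24\}^2,\qquad\varphi_d=\varphi(d)-\varphi(d-1).
\]
The function $\varphi$ is concave and nondecreasing. Also $\varphi_1=47/576$, and $\varphi_d-\varphi_{d+1}\ge1/576$ for $1\le d\le24$. For a uniform family $\h$, define
\[
\Phi(\h)=\sum_{A\in\partial\h}\varphi(\deg_\h A).
\]
This equals $\abs{\partial\h}$ if all nonzero degrees are at least $24$.

A \emph{configuration} consists of an intersecting family $\G\subseteq\binom{[n]}q$ and families $\PP,\R\subseteq\binom{[n]}{q-1}$ with $\partial\G\cup\R\subseteq\PP$. Its \emph{weight} is
\[
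\Psi=\abs\G-(1-\eta)\abs\PP+\abs\R-\eta\,\Phi(\G)-\Phi(\R).
\]

\begin{lemma}\label{config}
If $\varepsilon$ is small enough, every configuration has weight at most $g(n,q)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Consider an intersecting $q$-triple with value $v$ and with $M$ exceptional sets. Put $\PP=\partial\G$ and $\R=\PP\setminus\N$. Exceptional sets have degree $1$ in $\G$, so $\Phi(\G)\le\abs\PP-(1-\varphi_1)M$. There are exactly $M$ pairs consisting of a member of $\R$ and a face of it outside $\Ss$. Since $\varphi(d)\le d\varphi_1$, this gives $\Phi(\R)\le\abs\Ss+\varphi_1M$. By Lemma \ref{config},
\[
g(n,q)\ge\Psi\ge v+\big(\eta(1-\varphi_1)-\varphi_1\big)M=v+\frac M{528}.
\]
Now apply Lemma \ref{reduction}(b).
\end{proof}

The rest of the section proves Lemma \ref{config}. The exchanges below are in the spirit of the pushing-pulling method of Ahlswede and Khachatrian \cite{AK}.

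For $x<y$, the usual shift replaces $y$ by $x$ in each member containing $y$ and not $x$, provided the resulting set is not already present. By the standard properties of shifting \cite{Fshift}, applying it to all three families gives a configuration. It does not increase $\Phi$. Indeed, sets containing both or neither of $x,y$ keep their degrees. For $A$ avoiding $x$ and $y$, the degrees of $A+x$ and $A+y$ keep their sum, and their maximum does not decrease. The assertion follows by concavity.

Thus some configuration of maximum weight is \emph{shifted}, that is, unchanged by all shifts. Among the shifted configurations of maximum weight, fix one for which the sum of all elements of all members of $\G$, $\PP$ and $\R$ is largest.

In a shifted family $\h$, the cofaces of $A$ are obtained by adding the $\deg_\h A$ smallest elements outside $A$, one at a time. It follows that
\begin{equation}\label{linear}
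\Phi(\h)=\sum_{X\in\h}y(X),\qquad\abs{\partial\h}=\sum_{X\in\h}\abs{\{x:[x]\subseteq X,\ x\ge1\}},
\end{equation}
where $y(X)=\sum_{x\in X}\varphi_{1+\abs{[x]\setminus X}}$.

Fix $a\in[n-1]$, and let $\pi$ interchange $a$ and $a+1$. The \emph{tail} of $X$ is $X\setminus[a+1]$. A member $X$ of a shifted family $\h$ is \emph{$a$-critical} if $\pi X\notin\h$. In that case $a\in X$, $a+1\notin X$ and
\begin{equation}\label{gain}
y(X)-y(\pi X)=\varphi_d-\varphi_{d+1}\ge0,\qquad\text{where }d=1+\abs{[a]\setminus X}.
\end{equation}

A \emph{labeling} $\lambda$ assigns $+$, $0$ or $-$ to each subset of $[n]\setminus[a+1]$. Form $\h^\lambda$ as follows: for each $a$-critical $X$, add $\pi X$ if its tail has label $+$, and delete $X$ if its tail has label $-$. On sets with these tails, $\h^\lambda$ agrees with $\h\cup\pi\h$ and $\h\cap\pi\h$, respectively. Call $\lambda$ \emph{admissible} if, for disjoint $T,T'$ with $\abs T+\abs{T'}=2q-a-1$, the condition $\lambda(T)=+$ implies $\lambda(T')=-$.

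\begin{claim}\label{exchange}
If $\lambda$ is admissible, then $(\G^\lambda,\PP^\lambda,\R^\lambda)$ is a configuration. If in addition $\lambda(T)$ depends only on $\abs T$, this configuration is shifted.
\end{claim}

\begin{proof}
Clearly $\R^\lambda\subseteq\PP^\lambda$. Let $G\in\G^\lambda$ and $X=G-x$. If $x\le a+1$, then $G$ and $X$ have the same tail, and $X\in\PP^\lambda$ follows from $\partial\G\subseteq\PP$. If $x>a+1$, we show that both $X$ and $\pi X$ lie in $\PP$. By symmetry we may assume $G\in\G$, so $X\in\PP$. If $\pi X\ne X$, shift $x$ in $G$ to the missing element of $\{a,a+1\}$. This gives a member of $\G$ containing $\pi X$.

Suppose that $G,G'\in\G^\lambda$ are disjoint. One of them, say $G$, is new. So its tail has label $+$, $a+1\in G$ and $\pi G\in\G$. All new sets contain $a+1$, so $G'\in\G$. Since $G'$ meets $\pi G$, it contains $a$. Since $\pi G'$ is disjoint from $\pi G$, the set $G'$ is $a$-critical. Moreover $G\cup G'\supseteq[a+1]$, as otherwise shifting $a$ in $G'$ to an uncovered element gives a member of $\G$ disjoint from $\pi G$. So the two tails have total size $2q-a-1$. By admissibility $G'$ was deleted, a contradiction.

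For the last assertion, let $X\in\h^\lambda$, and let $X'$ arise by moving an element $x+1\in X$ to $x\notin X$. It suffices to show $X'\in\h^\lambda$. If $\abs{x-a}\ge2$, the move commutes with $\pi$ and preserves the size of the tail, so this follows as $\h$ is shifted. For $x=a$ it is immediate. If $x=a\pm1$, then $X$ is not new, so $X'\in\h$. Also $a\notin X'$ or $a+1\in X'$, so $X'$ is not deleted.
\end{proof}

Consider the $a$-critical sets with tail size $\tau$, and suppose there are $k_\G,k_\PP,k_\R$ of them in the three families. Put $\Lambda_\tau=k_\G-(1-\eta)k_\PP+k_\R$. Let $U_\tau$ be the sum of $\eta\,y(X)$ over those in $\G$ plus the sum of $y(X)$ over those in $\R$. Define $U'_\tau$ in the same way using $y(\pi X)$. By \eqref{gain}, $U_\tau\ge U'_\tau\ge0$.

Suppose that a labeling depends only on size. By \eqref{linear}, the change in $\Psi$ is a sum over the sizes $\tau$. A label $+$ contributes $\Lambda_\tau-U'_\tau$, and a label $-$ contributes $U_\tau-\Lambda_\tau$.

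\begin{claim}\label{balanced}
If $\G$, $\PP$ or $\R$ has an $a$-critical set, then $a=2i+1$ for some $i$, and the tail of this set has size $q-i-1$.
\end{claim}

\begin{proof}
Let $\tau$ be the tail size, and suppose that $\tau'=2q-a-1-\tau$ differs from $\tau$. Give the sizes $\tau,\tau'$ the labels $+,-$, in either order, and give all other sizes the label $0$. Both labelings are admissible. The two changes in weight add up to $(U_\tau-U'_\tau)+(U_{\tau'}-U'_{\tau'})\ge0$, so both give shifted configurations of maximum weight. The two changes in the sum of all elements add up to the number of $a$-critical sets with tail size $\tau$ or $\tau'$. This is positive, contrary to our choice.
\end{proof}

The remaining tails have to be exchanged with tails of the same size. We split them by a majority vote, which rarely depends on any one element.

\begin{claim}\label{early}
Neither $\G$ nor $\R$ has an $a$-critical set with $a\le45$.
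\end{claim}

\begin{proof}
Let $a=2i+1\le45$ and $\tau=q-i-1$, and drop the subscript $\tau$. Suppose that $K=k_\G+k_\R>0$. By Claim \ref{balanced}, the number $d$ in \eqref{gain} is $i+1$ for the critical sets of $\G$ and $i+2$ for those of $\R$. Both are at most $24$, so $U-U'\ge\gamma K$, where $\gamma=\eta/576$.

In what follows, tails of size other than $\tau$ get label $0$. Let $\lambda^+$ and $\lambda^-$ label all tails of size $\tau$ by $+$ and by $-$, respectively. Since $\lambda^-$ is admissible, $U-\Lambda\le0$. Thus
\[
0\le U'\le U\le\Lambda\le K.
\]

Put $\delta=\gamma/10$, and fix an odd $m$ with $2^{-m}\binom m{(m-1)/2}<\delta/2$. Choose a uniformly random $m$-subset $Z$ of $[n]\setminus[a+1]$. The latter set has $2\tau+t-1$ elements. So for a tail $T$ of size $\tau$ or $\tau-1$, the distribution of $\abs{T\cap Z}$ tends uniformly to the binomial distribution $\mathrm{Bin}(m,1/2)$ as $\varepsilon\to0$. We choose $\varepsilon$ so small that, for all $a\le45$,
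\begin{itemize}
\item for $\abs T=\tau$, the probability $p$ that $\abs{T\cap Z}>m/2$ satisfies $\abs{p-1/2}\le\delta$;
\item for $\abs T=\tau-1$, the probability that $\abs{T\cap Z}\ge(m-1)/2$ is at most $1/2+\delta$.
\end{itemize}
Label a tail $T$ of size $\tau$ by $+$ if $\abs{T\cap Z}>m/2$, and by $-$ otherwise. Any two tails with label $+$ intersect, so this labeling $\lambda$ is admissible.

The expected change in $\abs\G-(1-\eta)\abs\PP+\abs\R$ is $(2p-1)\Lambda\ge-2\delta K$. For $\h\in\{\G,\R\}$ and any $A$, the number $\varphi(\deg_{\h^\lambda}A)$ lies between its values for $\lambda^-$ and $\lambda^+$. It equals the former unless some coface of $A$ has a tail with label $+$. The two estimates above show that this has probability at most $1/2+\delta$. So the expected change in $\eta\,\Phi(\G)+\Phi(\R)$ is at most
\[
-U+\Big(\frac12+\delta\Big)(U+U')\le-\frac{\gamma K}2+2\delta K.
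\]
The expected change in $\Psi$ is therefore at least $(\gamma/2-4\delta)K>0$. This is impossible, as our weight is maximum among all configurations.
\end{proof}

It follows that all nonzero degrees in $\G$ and $\R$ are at least $24$. Indeed, suppose $A$ has degree $d$ in one of these families, with $1\le d\le23$. Let $x<x'$ be the $d^{th}$ and $(d+1)^{st}$ elements outside $A$. Pass from $A+x$ to $A+x'$ by moving each of $x'-1,x'-2,\dots,x$ one place to the right. Some step leaves the family. This gives an $a$-critical set $X$ with $\abs{[a]\setminus X}=d-1\le22$. By Claim \ref{balanced} we have $a\le45$, contradicting Claim \ref{early}.

By maximality, $\PP=\partial\G\cup\R$. Writing $\Q=\R\cap\partial\G$ and $\E=\R\setminus\partial\G$, we obtain
\begin{equation}\label{psi}
\Psi=\abs\G-\abs{\partial\G}+\abs\Q-\abs{\partial\R}+\eta\abs\E.
\end{equation}

\begin{claim}\label{ballot}
At least $\abs\E/11$ members of $\E$ contain the element $1$.
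\end{claim}

\begin{proof}
The family $\partial\G$ is shifted. Suppose $X$ is $a$-critical in it, and let $x$ be the least element outside $X$. Then $X+x\in\G$. We cannot have $x=a+1$, as then $\pi X\subset X+x$. So $x<a$, and $X+x$ is $a$-critical in $\G$ with the same tail as $X$.

For a $(q-1)$-set $X$, put $h_X(x)=x-2-2\abs{X\cap[x]}$. By the previous paragraph and Claims \ref{balanced} and \ref{early}, interchanging $a$ and $a+1$ in $X$ can affect membership in $\E$ only if $a>45$ and $h_X(a+1)=0$. In particular, $\E$ is invariant under permutations of $[6]$. Let $k$ be the number of its members containing $1$. Then at most $6k$ members meet $[6]$, and at most $k$ members meet it in $\{6\}$. It remains to show that at most $5k$ members avoid $[6]$.

Consider the $(q-1)$-sets $X$ disjoint from $[5]$. For each, let $b\le n$ be largest such that $h_X$ is positive on $\{6,\dots,b\}$. Group these sets into classes according to $b$ and $X\setminus[b]$. Moving an element one place to the right within $[b]$ keeps a set in its class and does not affect membership in $\E$. Such moves take all members of a class to the same set. So each class is contained in $\E$ or disjoint from it.

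Fix a class, and write $L=b-6$ and $u=\abs{X\cap[b]}-1$. Put
\[
f(j)=\binom Lj-\binom L{j-2}=\frac{L+2-2j}{L+2}\binom{L+2}j.
\]
We have $h_X(6)=2$ if $6\in X$, and $h_X(6)=4$ otherwise. By the reflection principle, the class has $f(u)$ sets containing $6$ and $\binom L{u+1}-\binom L{u-3}=f(u+1)+f(u-1)$ sets avoiding $6$.

Since $L+2-2u=h_X(b)\ge1$, we have $f(u-1)\le3f(u)$. If $b<n$, then $h_X(b)=1$ and $f(u+1)\le0$. If $b=n$, then $u=q-2$ and $f(u+1)\le\frac{n-q-2}{q-1}f(u)\le2f(u)$. So in every class, the sets avoiding $6$ are at most five times as numerous as those containing $6$. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{config}]
Both $\R$ and $\Q$ are shifted. By \eqref{linear} and Claim \ref{ballot}, $\abs{\partial\R}-\abs{\partial\Q}\ge\eta\abs\E$. So \eqref{psi} gives $\Psi\le\abs\G-\abs{\partial\G\setminus\Q}-\abs{\partial\Q}$. This is the value of the intersecting $q$-triple $(\G,\partial\G\setminus\Q,\partial\Q)$, which has no exceptional set. Now apply Lemma \ref{noexc}.
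\end{proof}

\section{$t$-intersecting $B$-free families for large $t$}\label{sec:large}

For $n=2q+t-1$, the condition $t\ge\frac n2+1$ is equivalent to $n\ge4q$. The \emph{diversity} of a family is the number of members avoiding an element of maximum degree. We use the following form of a theorem of Frankl \cite{F87}.

\begin{theorem}[Kupavskii, Zakharov \cite{KZ}]\label{kz}
Let $n>2q$ and $3\le j\le q$. If $\G\subseteq\binom{[n]}q$ is intersecting and has diversity at least $\binom{n-j-1}{q-j}$, then
\[
\abs\G\le\binom{n-1}{q-1}+\binom{n-j-1}{q-j}-\binom{n-j-1}{q-1}.
\]
\end{theorem}

\begin{lemma}\label{star}
If $n\ge4q$, every intersecting $q$-triple has value at most $v^*=\binom{n-1}{q-1}-C_{q-2}$.
\end{lemma}

\begin{proof}
Let $v$ be the value, and put $\delta=\binom{n-1}{q-1}-\abs\G$. By the Erd\H os--Ko--Rado theorem \cite{EKR}, $\delta\ge0$. This settles $q=1$. For $q=2$, either $v\le\abs\G-1$ or $\abs\G\le1$. So let $q\ge3$. Assume that the element $1$ has maximum degree in $\G$, and let $\gamma$ be the diversity.

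Suppose first that $\gamma\ge\binom{n-4}{q-3}$. Theorem \ref{kz} with $j=3$ gives $\abs\G\le h$, where $h$ is the number of $q$-sets with at least two elements in $[3]$. Using $n\ge4q$, we get
\[
\frac{\binom{n-1}{q-1}-h}{C_q-h}=\frac{q(n-2q)}{(n-q-1)(n+2q-2)}\ge\frac{q(n-2q)}{(n-q)(n+2q)}\ge\frac{q^2}{(n-q)^2}\ge\frac{C_{q-2}}{C_q}.
\]
This says that $w_qh\le v^*$, so Lemma \ref{lym} finishes this case.

Now let $\gamma<\binom{n-4}{q-3}$. We claim that $\gamma\le3\delta/7$. If $\gamma>0$, choose $4\le j\le q$ with $\binom{n-j-1}{q-j}\le\gamma<\binom{n-j}{q-j+1}$. Put $n'=n-j-1\ge3q-1$ and $b=\binom{n'}{q-1}$. We have $\binom{n'}{i-1}\le\frac12\binom{n'}i$ for $i\le q-1$. So $\gamma\le b/4+b/8$ by Pascal's identity, while Theorem \ref{kz} gives $\delta\ge b-b/8$. This proves the claim.

Let $\X$ consist of the $r$-sets $X$ with $1\notin X$ and $X+1\notin\G$. Then $\abs\X=\delta+\gamma\le10\delta/7$. Put $\A=\binom{[n]}{r-1}\setminus\Ss$. Since $v=v^*-\delta+\abs\A-\abs\N$, it suffices to prove
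\begin{equation}\label{local}
\abs\A\le\abs\N+\tfrac7{12}\abs\X.
\end{equation}

Let $\A^0$ consist of all $(r-1)$-sets $A$ with $1\notin A$ and $u(A+1)\le1$. Each has at least $n-r-1$ cofaces in $\X$, so $\abs{\A^0}\le\abs\X/3$. Let $\A^1$ consist of the members of $\A\setminus\A^0$ avoiding $1$. Then $\N^1=\{A+1:A\in\A^1\}$ is contained in $\N$. Let $\N^2$ consist of the other members of $\N$ containing $1$, and $\N^3$ of the members avoiding $1$.

It remains to count the members $A+1$ of $\A$, where now $\abs A=r-2$. For such a member, let $J$ be the set of $z\notin A+1$ with $A+z\in\A^0\cup\A^1$. For every other $z\notin A+1$, the set $A+1+z$ lies in $\N^2$. A member of $\N^2$ has $r-1$ faces containing $1$. So at most $\abs{\N^2}$ of the sets $A+1$ have $r-1$ or more cofaces in $\N^2$.

For each of the others, $\abs J\ge n-2r+3$. Consider the sets $A+z+z'$ with distinct $z,z'\in J$. If $A+z$ and $A+z'$ are both in $\A^1$, this set lies in $\X\cup\N^3$. If $A+z\in\A^0$, it lies in $\X$ for all but at most one $z'$. So at least $\binom{\abs J}2-\abs J\ge2r^2$ members of $\X\cup\N^3$ contain $A$. An $r$-set contains fewer than $r^2/2$ sets of size $r-2$, so there are at most $(\abs\X+\abs{\N^3})/4$ such $A$. Adding these estimates proves \eqref{local}.
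\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The family $\G$ of all $q$-sets containing $1$ satisfies $\abs\G-\abs{\partial^2\G}=v^*$. So Lemma \ref{star} gives $g(n,q)=v^*$, and Lemma \ref{reduction}(b) gives the bound.

For $r\ge1$, fix an $(r-1)$-set $A$ avoiding $1$. Take $\G$, the set $A$, and all $r$-sets except $A+1$. This is an $s$-union family of size $\binom nr+\binom{n-1}r$ containing a $3$-chain. The upper sets of a butterfly would both lie in $\G$. Their intersection would have to be a member containing both $A$ and $1$, so it would be $A+1$. Hence the family is $B$-free.
\end{proof}

\section{$t$-intersecting $Y_k'$-free families}\label{sec:single}

In this section $s=2r$, so $n=2r+t$. Let $\F$ be a nonempty $2r$-union family, with $\D$ and $\Z_j$ as in Section \ref{sec:three}. Let $\E$ now denote the family of sets with at least two cofaces in $\D$. It is closed under taking subsets. Let $\E_i$ be its $i^{th}$ level and $\I_i=\binom{[n]}i\setminus\E$. The following refinement of Lemma \ref{katona} handles the levels nearest to $r$.

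\begin{lemma}\label{refined}
If $r\ge2$, then
\[
\abs{\I_{r-1}}-\abs{\E_r}\le\frac{r+3}{r+t-1}\big(\abs{\Z_r}-\abs{\D_{r+1}}\big).
\]
\end{lemma}

\begin{proof}
Let $\alpha,\zeta,\beta,\iota$ be the densities of $\D_{r+1},\Z_r,\E_r,\I_{r-1}$, respectively. Choose uniformly at random disjoint sets $X,W$ with $\abs X=r-1$ and $\abs W=r$, and distinct elements $a,b$ among the remaining $t+1$. The sets $X+a$ and $W+b$ cannot both belong to $\D$. So neither belongs to $\D$ with probability $\sigma=\zeta-\alpha$.

With probability at least $\iota-\beta$, neither $X$ nor $W$ lies in $\E$. This event is covered by the following three cases.
\begin{itemize}
\item $X\notin\E$, and $X+a$ or $X+b$ is in $\D$. This has probability at most $2\iota/(r+t+1)$.
\item Neither $X+a$ nor $W+b$ is in $\D$. This has probability $\sigma$.
\item $W\notin\E$, $W+b\in\D$ and $X+b\notin\D$. Then neither $X+b$ nor $W+a$ is in $\D$. Given $X+b$, $W$ and $a$, the element $b$ is uniform in an $r$-set, and at most one choice has $W+b\in\D$. So this has probability at most $\sigma/r$.
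\end{itemize}
Hence $\iota\frac{r+t-1}{r+t+1}\le\beta+\frac{r+1}r\sigma$. Since $\abs{\I_{r-1}}=\frac{r\iota}{r+t+1}C_r$, we obtain
\begin{equation}\label{IE}
\frac{\abs{\I_{r-1}}-\abs{\E_r}}{C_r}\le\frac{(r+1)\sigma-(t-1)\beta}{r+t-1}.
\end{equation}

Let $\mu\ge\alpha-\beta$ be the probability that $W\notin\E$ and $W+b\in\D$. With probability $(t-1)\mu$, we have $W\notin\E$ and $W+c\in\D$ for one of the $t-1$ unused elements $c$. In that event neither $X+a$ nor $W+b$ is in $\D$. So $(t-1)(\alpha-\beta)\le\sigma$.

Put $\Delta=(\abs{\Z_r}-\abs{\D_{r+1}})/C_r=\sigma-\frac{t-1}{r+1}\alpha$. Lemma \ref{katona} gives $\Delta\ge\frac{t-1}r\abs{\D_{r+1}}/C_r\ge\frac{t-1}{r+1}\alpha$, and so $\sigma\le2\Delta$. The numerator on the right of \eqref{IE} is therefore at most
\[
(r+1)\sigma-(t-1)\alpha+\sigma=(r+1)\Delta+\sigma\le(r+3)\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
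We must show that a $2r$-union $Y_k$-free family $\F$ has at most $\Sigma=\sum_{j=r-k+1}^rC_j$ members. The levels $r-k+1,\dots,r$ attain this bound. If $r<k$, it follows by summing Lemma \ref{katona} over $m$. So let $r\ge k$.

The top set of a $k$-chain in $\F$ has at most one member above it. By tightening, we may assume that this member, if it exists, is a coface. Then no such top set lies in $\E$, so $\F\cap\E$ is $(k-1)$-Sperner.

Give each set $F$ the weight $C_{\abs F}$. A maximal chain in $2^{[n]}$ meets $\E$ in an initial segment, say in levels $0,\dots,h$. The members of $\F\cap\E$ on it have total weight at most the sum of the $k-1$ largest of $C_0,\dots,C_h$. By unimodality, this sum equals
\[
\sum_{i\le h}\max\{0,C_i-C_{i-k+1}\}=\sum_{i\le h}(1-\rho_i)C_i,\qquad\text{where }\rho_i=\min\Big\{1,\frac{C_{i-k+1}}{C_i}\Big\}.
\]
Averaging over the chains gives $\abs{\F\cap\E}\le\sum_i(1-\rho_i)\abs{\E_i}$. Hence $\abs\F\le\abs\D-\sum_i\rho_i\abs{\E_i}$.

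The sequence $\rho_i$ is nondecreasing. Put $\rho=\rho_{r-1}$. Since $k\ge2$,
\[
\rho\le\frac{r-1}{r+t+2}\qquad\text{and}\qquad\frac{\rho_r}\rho=\frac{n-r+k}{r-k+1}\cdot\frac r{n-r+1}\ge1+\frac1{r+1}.
\]
Also $\Sigma=\sum_{j\le r}C_j-\sum_{i<r}\rho_iC_i$. Subtracting, we get
\begin{equation}\label{sumT}
\abs\F-\Sigma\le\sum_{m=1}^rT_m-\frac{\rho\abs{\E_r}}{r+1},
\end{equation}
where
\[
T_m=\abs{\D_{2r+1-m}}-\abs{\Z_m}+\rho\big(\abs{\I_{m-1}}-\abs{\E_{2r-m}}\big).
\]
Lemmas \ref{katona} and \ref{refined}, together with the bound on $\rho$, give $T_r\le0$.

Put $N=n-r$. A member of $\I_{m-1}$ has at least $n-m\ge N$ cofaces in $\Z_m$, so $N\abs{\I_{m-1}}\le r\abs{\Z_m}$. For $j\ge r+2$, counting faces of members of $\D_j$ gives $j\abs{\D_j}\le N\abs{\E_{j-1}}+\abs{\partial\D_j}$. Summing, and using $\partial\D_j\subseteq\D_{j-1}$ for $j\ge r+3$, we obtain
\[
N\sum_{j\ge r+2}\abs{\E_{j-1}}\ge r\sum_{j\ge r+2}\abs{\D_j}-\abs{\partial\D_{r+2}}.
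\]
Every face of a member of $\partial\D_{r+2}$ lies in $\E_r$, so $(r+1)\abs{\partial\D_{r+2}}\le N\abs{\E_r}$. Therefore
\[
\sum_{m=1}^{r-1}T_m\le\Big(1-\frac{\rho r}N\Big)\sum_{m=1}^{r-1}\big(\abs{\D_{2r+1-m}}-\abs{\Z_m}\big)+\frac{\rho\abs{\E_r}}{r+1}\le\frac{\rho\abs{\E_r}}{r+1},
\]
by Lemma \ref{katona}. Now \eqref{sumT} gives $\abs\F\le\Sigma$.
\end{proof}

\end{document}
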